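\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,url}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}

\title{Ties in prime number races\\ without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pomerance asked whether the set of $x$ with $\pi(x;q,a)=\pi(x;q,b)$ has density
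zero. This is known for the logarithmic density under GRH and a Diophantine
hypothesis on the zeros of Dirichlet $L$-functions. We prove an unconditional
inequality which bounds the proportion of ties in $[X,2X]$ in terms of the variance
of primes in short intervals. We deduce that the Diophantine hypothesis can be
replaced with an upper bound for Montgomery's pair correlation function just to the
right of $\alpha=1$. An averaged bound gives logarithmic density zero, and a
pointwise bound gives natural density zero. The unconditional question remains open.
We do show unconditionally that near almost every prime taking part in the race, the
lead moves by a power of $x$ within distance $x^\eps$. The main tool is an estimate
for the correlation of primes with sieve weights of level $X^{1/400}$ in almost all
intervals of length $X^\eps$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and perspective}

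Let $a$ and $b$ be distinct reduced residue classes modulo $q$. The difference
$\pi(x;q,a)-\pi(x;q,b)$ is expected to have size about $\sqrt x/\log x$ most of the
time, and so it should very seldom vanish. Pomerance asked for a proof that the set
of \emph{ties}
\begin{equation}\label{ties}
\{x\ge 2:\ \pi(x;q,a)=\pi(x;q,b)\}
\end{equation}
has natural or logarithmic density zero. His question is Problem~13
in~\cite{HKMN}.

The known results come from the limiting distribution of the normalized difference,
which exists under the Generalized Riemann Hypothesis (GRH). If this distribution has
no atom at $0$, then \eqref{ties} has logarithmic density zero. Rubinstein and
Sarnak~\cite{RS} obtained this by assuming that the ordinates of the zeros are
linearly independent over $\Q$. Martin and Ng~\cite{MN} and Devin~\cite{De1,De2}
weakened the assumption considerably, but they still require that certain ordinates
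take part in no rational relation with the others. Such statements seem far out of
reach: the first problem of~\cite{HKMN} asks for a single irrational ordinate.
Moreover, a limiting logarithmic distribution does not control the natural density.

In this paper we approach the question through primes in short intervals, and we make
no assumption on rational relations between ordinates. The following is a special
case of Theorem~\ref{th:pc}. The hypotheses PC and PC$^+$ are stated in
\S\ref{sec:assumptions}; both are upper bounds implied by Montgomery's pair
correlation conjecture.

\begin{theorem}\label{th:show}
Let $a,b$ be distinct reduced classes modulo $q$, and assume GRH and PC. Then the
set~\eqref{ties} has logarithmic density zero. More precisely, for $0<\eta<\frac12$
the set of $x$ such that
\[
|\pi(x;q,a)-\pi(x;q,b)|\le x^\eta
\]
has upper logarithmic density $\ll_q(\log 1/\eta)^{-1/4}$. Under GRH and PC$^+$, both
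statements hold for the natural density.
\end{theorem}

This falls short of the unconditional statement requested in~\cite{HKMN}. A proof of
GRH for Dirichlet $L$-functions, released as a Lean formalization, was announced by
Alp\"oge in November 2026~\cite{Al}. Granting it, the pair correlation bound is the
only hypothesis left in Theorem~\ref{th:show}. We have not been able to remove that
bound (see Remark~\ref{rem:gap}). On the other hand, Theorems~\ref{th:main},
\ref{th:local} and~\ref{th:corr}, which carry most of the work, are unconditional and
do not use~\cite{Al}.

The idea of the proof is the following. Suppose that ties have positive density in
$[X,2X]$. By pigeonholing over many scales, we find a small power $h$ of $X$ for
which the $h^{1/3}$-neighbourhood of the ties fills almost all of their
$h^{24}$-neighbourhood $U$. On most of $U$, the lead then barely changes between $x$
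and $x+h$. We contradict this by showing that the change in the lead is correlated,
\emph{on the unknown set $U$}, with a sum of sieve weights.

Comparing primes with a truncated divisor sum is the method of Goldston~\cite{Go} and
Goldston--Y\i ld\i r\i m~\cite{GY} for bounding the variance from below. Our
difficulty is to restrict this comparison to $U$. The set $U$ consists of intervals
whose length is an arbitrarily small power of $X$. The level of the sieve must
however be a fixed power of $X$, for otherwise the correlation is too weak for the
pigeonhole argument. The moduli are thus much larger than the intervals. We handle
this by reducing to a determinant equation and counting cycles in a graph of lattice
vectors. Determinant equations are a classical tool (see \emph{e.g.}~\cite{DFI}). As
far as we recall, closed walks on lattice vectors with small determinants also occur
in OpenAI's recent preprints on shifted primes (\cite{OA} and its companions); we use
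no result from them.

We state our results in \S\ref{sec:results}. In \S\ref{sec:weights} we estimate
moments of the sieve weights, and in \S\ref{sec:corr} we bound their correlation with
primes. The unconditional theorems on races are proved in \S\ref{sec:races}. Zeros of
$L$-functions enter only in \S\ref{sec:pc}.

\subsection{Statement of assumptions}\label{sec:assumptions}

Fix $q\ge1$. For a character $\chi$ modulo $q$, let $\gamma,\gamma'$ run with
multiplicity over the ordinates of the nontrivial zeros of the associated primitive
$L$-function. Following Montgomery~\cite{Mo}, we set
\[
F(x,T):=\sum_{\chi\bmod q}\ \sum_{0<\gamma,\gamma'\le T}
x^{i(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}.
\]

\begin{enumerate}
\item[\textbf{(GRH)}] The nontrivial zeros of all these $L$-functions have real
part~$\frac12$.
\item[\textbf{(PC)}] There is a constant $C$ such that for all small enough
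$\theta>0$,
\[
\limsup_{T\to\infty}\int_1^{1+\theta}\frac{F(T^\alpha,T)}{T\log T}\,d\alpha
\le C\theta .
\]
\item[\textbf{(PC$^+$)}] For some $\theta>0$, we have $F(T^\alpha,T)\ll T\log T$
uniformly for $1\le\alpha\le1+\theta$.
\end{enumerate}

Montgomery's conjecture (see~\cite{MP} for Dirichlet $L$-functions) predicts that
$F(T^\alpha,T)\sim\frac{\varphi(q)}{2\pi}T\log T$ uniformly on bounded subsets of
$[1,\infty)$. This implies PC$^+$, which implies PC. Neither hypothesis is affected
if each large ordinate $\gamma$ is moved to a rational number within $e^{-\gamma}$ of
it.

\section{Statement of results}\label{sec:results}

We fix a function $t\colon\Z\to\R$ of period $q$ which is supported on the integers
coprime to $q$ and is not identically zero. We set
\[
\bar t:=\frac1{\varphi(q)}\sum_{a\bmod q}t(a),\qquad
\Delta(x):=\sum_{p\le x}t(p)-\bar t\,\Li(x).
\]
The choice $t=1_a-1_b$ gives a two-way race, and $q=1$, $t=1$ gives the race between
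$\pi(x)$ and $\Li(x)$. We also fix a function $\kappa\colon[2,\infty)\to\R$ whose
total variation on $[2,x]$ is $O(x^{9/10})$; ties correspond to $\kappa=0$.

Throughout, $X$ is large and $\eps>0$ is arbitrarily small. Implied constants may
depend on $q$, $t$ and the constants in our assumptions, and on $\eps$ where it
appears. We write $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$
otherwise.

\subsection{General races}

We define the normalized variance
\[
V(X,h):=\frac1{Xh\log X}\sum_{\substack{a\bmod q\\(a,q)=1}}\int_X^{3X}
\Big(\sum_{\substack{x<n\le x+hx/X\\ n\equiv a\bmod q}}\vartheta(n)
-\frac{hx}{X\varphi(q)}\Big)^2dx ,
\]
which is conjectured to be bounded for $1\le h\le X^{1/2}$. Our main result is
unconditional.

\begin{theorem}\label{th:main}
Fix positive numbers $\theta_1,\dots,\theta_J$ with $\theta_1\le10^{-7}$ and
$\theta_{j+1}\le\theta_j/200$. If $X$ is large enough in terms of these numbers and
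of $q,t,\kappa$, then for all $h_j\in[X^{\theta_j},X^{2\theta_j}]$ we have
\[
\frac1X\,{\rm meas}\big\{x\in(X,2X]:|\Delta(x)-\kappa(x)|\le X^{\theta_J/3}\big\}
\ll\Big(\sum_{j=1}^J\frac1{(1+V(X,h_j))^2}\Big)^{-1/4}.
\]
The implied constant depends only on $q$ and $t$.
\end{theorem}

Letting $J\to\infty$ and summing over dyadic intervals gives the following.

\begin{corollary}
Suppose that $\liminf_{\theta\to0}\limsup_{X\to\infty}V(X,X^\theta)<\infty$. Then the
set of $x$ with $\Delta(x)=\kappa(x)$ has natural density zero.
\end{corollary}

The variance can in turn be bounded in terms of $F$.

\begin{theorem}\label{th:pc}
Assume GRH and PC. For $0<\eta<\frac12$, the set
$\{x\ge2:|\Delta(x)-\kappa(x)|\le x^\eta\}$ has upper logarithmic density
$\ll(\log1/\eta)^{-1/4}$. Under GRH and PC$^+$, its upper natural density satisfies
the same bound.
\end{theorem}

\begin{remark}\label{rem:gap}
Under GRH alone, Selberg's argument gives $V(X,h)\ll\log X$, which is one logarithm
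too large for our purpose. Similarly, for $q=1$ the Riemann Hypothesis bounds the
integral in PC by $O(1)$ (see~\cite{GG}), whereas we need $O(\theta)$.
\end{remark}

With no information on the variance, we can still show that the race is almost
nowhere quiet.

\begin{theorem}\label{th:local}
Fix $0<\theta\le10^{-6}$ and let $Y=X^\theta$. For all but $O_\theta(XY^{-1/100})$
of the primes $p\in(X,2X]$ with $t(p)\ne0$, we have
\[
\sup_{|y-p|\le Y}|\Delta(y)-\Delta(p)|>Y^{1/100}.
\]
\end{theorem}

\subsection{Races in number fields}

Let $L/\Q$ be a finite Galois extension with group $G^+$, let $K$ be a subfield of
$L$, and let $G=\Gal(L/K)$. For a real class function $f$ on $G$, let $f^+$ be the
induced class function on $G^+$. If $f^+$ factors through the abelianization of
$G^+$, then by the Kronecker--Weber theorem $f^+({\rm Frob}_p)$ depends only on the
class of $p$ modulo some integer $q$.

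\begin{corollary}\label{cor:nf}
Suppose that $f^+$ is nonzero and factors through the abelianization of $G^+$. Under
GRH and PC (resp.\ PC$^+$) for this modulus $q$, the set of $x$ such that
\[
\sum_{\mathcal N\mathfrak p\le x,\ \mathfrak p\text{ unram.}}
f({\rm Frob}_{\mathfrak p})=\langle f,1\rangle_G\,\Li(x)
\]
has logarithmic (resp.\ natural) density zero.
\end{corollary}

\begin{example}
The corollary applies to every $f\ne0$ when $L/\Q$ is abelian. In general the
condition $f^+\ne0$ is needed. Take $G^+=S_3$ and $G=A_3=\langle\sigma\rangle$. The
nontrivial automorphism of $K$ preserves norms and exchanges the primes with
Frobenius $\sigma$ and those with Frobenius $\sigma^{-1}$, so their race is always
tied.
\end{example}

\subsection{Sieve weights in almost all short intervals}

Let $R:=X^{1/400}$. Put $Y_p(n)=1$ if $p\mid n$ and $Y_p(n)=-1/(p-1)$ otherwise. For
squarefree $r$, the product $Y_r:=\prod_{p\mid r}Y_p$ is the Ramanujan sum modulo $r$
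divided by $\varphi(r)$. We define
\[
\beta(n):=\sum_{\sqrt R<r\le R}\mu(r)Y_r(n).
\]
This is the difference of two of Heath-Brown's approximations to the von Mangoldt
function~\cite{HB2}. Discarding the small moduli allows the next result to be
unconditional.

\begin{theorem}\label{th:corr}
Let $k,H$ be integers with $1\le|k|\le H\le X^{10^{-5}}$, and let $\xi$ be a function
of period $q$ with $|\xi|\le1$. For $f=\xi$ and for $f=\vartheta\xi$ we have
\[
\sum_{X<x\le3X}\Big|\sum_{x<n\le x+H}f(n)\beta(n+k)\Big|^2\ll X^{1+\eps}H^{7/4}.
\]
\end{theorem}

\section{Moments of the sieve weights}\label{sec:weights}

\subsection{Local densities}

We have
\begin{equation}\label{pointwise}
|\beta(n)|\le\prod_{p\le R}(1+|Y_p(n)|)\ll X^\eps\qquad(0<n\ll X),
\end{equation}
and for every prime $n>R$,
\begin{equation}\label{beta0}
\beta(n)=\beta_0:=\sum_{\sqrt R<r\le R}\frac{\mu(r)^2}{\varphi(r)}\gg\log X .
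\end{equation}

Let $s\le8$. Suppose that for each prime $p$ we are given a random vector
$(P_1,\dots,P_s)\in(\Z/p\Z)^s$, these vectors being independent for different primes.
We set
\[
\MM:=\sum_{\sqrt R<r_1,\dots,r_s\le R}\Big|\E\prod_{i=1}^sY_{r_i}(P_i)\Big|,
\qquad E_p(I):=\Big|\E\prod_{i\in I}Y_p(P_i)\Big|,
\]
where the $r_i$ are squarefree and $I\subset\{1,\dots,s\}$. By independence,
\begin{equation}\label{euler}
\MM\le\prod_{p\le R}\sum_IE_p(I).
\end{equation}
There is a power saving when one of the $P_i$ is nearly independent of each of the
others.

\begin{lemma}\label{lem:indep}
Let $\DD,\DD'$ be nonzero integers with $|\DD\DD'|\le X^2$. Suppose that
\begin{enumerate}
\item[(a)] for $p\nmid\DD$, we have $\PP(P_i=0)\ll1/p$ for all $i$;
\item[(b)] for $p\nmid\DD\DD'$, we have $\PP(P_1=0)=1/p+O(1/p^2)$, and
$\PP(P_1=P_i=0)\ll1/p^2$ for all $i\ne1$.
\end{enumerate}
Then $\MM\ll|\DD|X^\eps R^{-1/2}$.
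\end{lemma}

\begin{proof}
Inserting the factor $r_1/\sqrt R\ge1$, we obtain
\[
\MM\le R^{-1/2}\prod_{p\le R}\Big(\sum_{I\not\ni1}E_p(I)+p\sum_{I\ni1}E_p(I)\Big).
\]
Note that $|Y_p(n)|\le\min(1,1_{p\mid n}+2/p)$. If $p\nmid\DD$, then (a) gives
$E_p(I)\ll1/p$ for $I\neq\varnothing$. If $p\nmid\DD\DD'$, then (a) and (b) give
$E_p(I)\ll1/p^2$ whenever $1\in I$. For $I=\{1\}$ we use here that
$\E Y_p(P_1)=(p\,\PP(P_1=0)-1)/(p-1)$. The factor at $p$ is therefore $1+O(1/p)$ if
$p\nmid\DD\DD'$, is $O(1)$ if $p\nmid\DD$, and is $O(p)$ in all cases. The lemma
follows.
\end{proof}

The simplest source of such random vectors is a progression $n=n_0+n_1m$, where $m$
runs over $N$ consecutive integers. Take $P_i=n+k_i$ with $m$ uniform modulo $p$.
Since $\prod_iY_{r_i}(n+k_i)$ has period at most $R^s$ in $m$, we have
\begin{equation}\label{prog}
\sum_n\prod_{i=1}^s\beta(n+k_i)\ll N\MM+R^{2s}.
\end{equation}

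\subsection{The fourth moment}

For $h\ge1$ and an integer $x\in(X,3X]$, we define
\[
\Phi(x):=\sum_{x<n\le x+hx/X}t(n)\beta(n).
\]

\begin{lemma}\label{lem:fourth}
For $1\le h\le X^{10^{-6}}$ we have
\[
\sum_{X<x\le3X}\Phi(x)^4\ll Xh^2(\log X)^2+Xh(\log X)^{O(1)}.
\]
\end{lemma}

\begin{proof}
We expand the fourth power as a sum over shifts $1\le k_1,\dots,k_4\le3h$. For fixed
shifts $x$ runs over an interval, which we split into classes modulo $q$. By
\eqref{prog}, each quadruple contributes $\ll X\MM+R^8$.

Suppose that one shift, say $k_1$, differs from the other three. Then
Lemma~\ref{lem:indep} applies with $\DD=q\prod_{i>1}(k_1-k_i)$ and $\DD'=1$. These
quadruples contribute $\ll h^7X^{1+\eps}R^{-1/2}+h^4R^8\ll X$.

If all four shifts are equal, then \eqref{euler} gives $\MM\ll(\log X)^{O(1)}$. There
are $O(h)$ such quadruples.

Up to reordering, the remaining case is $k_1=k_2\ne k_3=k_4$. If
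$p\nmid q(k_1-k_3)$, then $E_p(I)=0$ for singletons, $E_p(I)=1/(p-1)$ for $I=\{1,2\}$
and $I=\{3,4\}$, and $E_p(I)\ll1/p^2$ for all other nonempty $I$. Hence \eqref{euler}
gives
\[
\MM\ll(\log X)^2\prod_{p\mid k_1-k_3}(1+O(1/p)).
\]
The sum of the last product over $k_1\ne k_3$ is $O(h^2)$.
\end{proof}

\section{Correlations with primes: proof of Theorem~\ref{th:corr}}\label{sec:corr}

In this section $k$, $H$ and $\xi$ are as in Theorem~\ref{th:corr}. For a finitely
supported sequence $f$, we write
\begin{align}
\mathcal S(f)&:=\sum_{x\in\Z}\Big|\sum_{x<n\le x+H}f(n)\beta(n+k)\Big|^2\notag\\
&=\sum_{|j|<H}(H-|j|)\sum_nf(n)\overline{f(n+j)}\beta(n+k)\beta(n+j+k).\label{expand}
\end{align}

\subsection{Linear sums}

\begin{lemma}\label{lem:typeI}
Let $\ell(n)$ be $1$ or $\log n$, and let $|a_d|\le1$. Put
$f(n)=\xi(n)\ell(n)\sum_{d\mid n,\,d\le X^{2/5}}a_d$ for $X<n\le4X$, and $f(n)=0$
otherwise. Then $\mathcal S(f)\ll X^{1+\eps}H$.
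\end{lemma}

\begin{proof}
By \eqref{pointwise}, the terms $j\in\{0,\pm k\}$ of \eqref{expand} contribute
$\ll X^{1+\eps}H$. Fix any other $j$. Fix also divisors $d\mid n$ and $d'\mid n+j$,
and the class of $n$ modulo $q$. Then $n$ runs over a progression of modulus
$[d,d',q]$ with $O(X/[d,d'])$ terms. We remove $\ell(n)\ell(n+j)$ by partial
summation and apply \eqref{prog}, with
\[
P_1=n+k,\qquad P_2=n+j+k,\qquad\DD=qjk(j^2-k^2),\qquad\DD'=dd'.
\]
If $p\nmid\DD\DD'$, then $P_1$ and $P_2$ are uniform modulo $p$ and never vanish
together. If $p\nmid\DD$ and $p\mid\DD'$, then $(P_1,P_2)$ is congruent to $(k,k+j)$
or to $(k-j,k)$, so that neither vanishes. Thus Lemma~\ref{lem:indep} applies, and
the inner sum in \eqref{expand} is
\[
\ll X^\eps\sum_{d,d'\le X^{2/5}}\Big(\frac{XH^4}{[d,d']R^{1/2}}+R^4\Big)\ll\frac XH .
\qedhere
\]
\end{proof}

\subsection{The determinant equation}

The next lemma is a standard consequence of Weil's bound
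$|S(a,b;N)|\le\tau(N)(a,b,N)^{1/2}N^{1/2}$ for Kloosterman
sums~\cite[Corollary 11.12]{IK}.

\begin{lemma}\label{lem:weil}
Let $x,Q\le X$ be positive integers. Let $\mathcal P$ be the set of $(y,z)\in\Z^2$
for which $w:=(1+yz)/x$ is an integer. Let $\Psi$ be a function on $\mathcal P$,
bounded by $1$, which depends only on $(y,z,w)$ modulo $Q$. Denote by $\E\Psi$ its
mean over $\mathcal P$ modulo $xQ$. If $I,I'$ are intervals of integers with
$|I'|\le x$, then
\[
\sum_{(y,z)\in\mathcal P\cap(I\times I')}\Psi(y,z)\ll
|I|\,|\E\Psi|+X^\eps Q^3x^{1/2}(1+|I|/x).
\]
\end{lemma}

\begin{proof}
Let $N=xQ$. The set $\mathcal P$ consists of $\varphi(x)Q^2$ classes modulo $N$. Let
$\widehat\Psi(a,b)$ be the sum of $\Psi(y,z)e((ay+bz)/N)$ over these classes. The
group $\mathcal U$ of units $\nu$ modulo $N$ with $\nu\equiv1\bmod Q$ has order at
least $\varphi(x)$, and $\Psi$ is invariant under $(y,z)\mapsto(\nu y,\bar\nu z)$.
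Detecting the condition $\nu\equiv1\bmod Q$ with additive characters, we find that
\[
\Big|\sum_{\nu\in\mathcal U}e\Big(\frac{ay\nu+bz\bar\nu}N\Big)\Big|
\le\max_c|S(ay+cx,bz;N)|\le\tau(N)\,Q\,x^{1/2}(a,b,x)^{1/2},
\]
because $yz$ is coprime to $x$. Averaging over $\mathcal U$ gives
$|\widehat\Psi(a,b)|\le\tau(N)Q^3x^{1/2}(a,b,x)^{1/2}$.

We cut $I$ into at most $1+|I|/N$ intervals of length at most $N$ and complete the
sums. The zero frequency contributes at most $|I|\,|\E\Psi|$ in total. For each
interval, the other frequencies contribute
\[
\ll\sum_{\substack{|a|,|b|\le N/2\\(a,b)\ne(0,0)}}
\frac{|\widehat\Psi(a,b)|}{(1+|a|)(1+|b|)}\ll X^\eps Q^3x^{1/2}.\qedhere
\]
\end{proof}

\subsection{Bilinear sums}

\begin{proposition}\label{prop:typeII}
Let $X^{1/5}\le D\le M$ with $DM\asymp X$. Let $a_d$ and $b_m$ be bounded by $1$ and
supported on $(D,2D]$ and $(M,2M]$ respectively. If $f(n)=\sum_{dm=n}a_db_m$, then
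$\mathcal S(f)\ll X^{1+\eps}H^{7/4}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a trace.} The term $j=0$ of \eqref{expand} is
$O(X^{1+\eps}H)$. In the other terms we write $n=dm$ and $n+j=d'm'$, and we form the
vectors $u=(d,m')$ and $v=(d',m)$. Then $n=u_1v_2$ and $n+j=u_2v_1$. Both vectors lie
in
\[
\BB:=\Big\{u\in\Z^2:\ D<u_1\le2D,\quad\frac M{2D}<\frac{u_2}{u_1}\le\frac{2M}D\Big\}.
\]
Call two vectors of the strip $D<u_1\le2D$ \emph{adjacent} if $0<|\det(u,v)|<H$. For
adjacent vectors we put
\[
A(u,v):=\Big(1-\frac{|\det(u,v)|}H\Big)\beta(u_1v_2+k)\beta(u_2v_1+k),
\]
and otherwise we put $A(u,v)=0$. We regard $A$ as a real symmetric matrix indexed by
$\BB$. The terms $j\ne0$ of \eqref{expand} add up to $H\Sigma$, where
\[
\Sigma=\sum_{u,v\in\BB}c(u)\overline{c(v)}A(u,v),\qquad
c(u)=a_{u_1}\overline{b_{u_2}} .
\]

We will use two counting facts. First, $\BB$ contains $O(X/g^2)$ vectors with
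$\gcd(u_1,u_2)=g$. Second, if $u$ is in the strip and $\gcd(u_1,u_2)=g$, then the
equation $\det(u,v)=j$ has at most $g+1$ solutions $v$ in the strip, and has none
unless $g\mid j$. Indeed, two solutions differ by a multiple of $u/g$. In particular,
if $u$ has a neighbour then $g<H$, and there are $O(H)$ vectors $v$ in the strip with
$|\det(u,v)|\le4H$.

If $v$ and $v'$ have a common neighbour $u$, then the identity
$u_1\det(v,v')=v_1\det(u,v')+v_1'\det(v,u)$ gives $|\det(v,v')|\le4H$. So $A^2$ has
$O(XH)$ nonzero entries. Two applications of the Cauchy--Schwarz inequality yield
\[
|\Sigma|^4\ll X^2\Big(\sum_{v,v'}|A^2(v,v')|\Big)^2\ll X^3H\,{\rm tr}(A^4).
\]
It is therefore enough to prove that
\begin{equation}\label{trace}
{\rm tr}(A^4)\ll X^{1+\eps}H^2 .
\end{equation}

\emph{Step 2: cycles.} A \emph{cycle} is a quadruple $(u^{(1)},\dots,u^{(4)})$ of
vectors of the strip in which cyclically consecutive vectors are adjacent and
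$u^{(1)}\in\BB$. Its weight is the product of $A$ over its four edges. Slopes of
adjacent vectors differ by at most $H/D^2$, so every weight is $O(X^\eps)$ by
\eqref{pointwise}. The trace is the total weight of the cycles contained in $\BB$.

Let $j_{ab}=\det(u^{(a)},u^{(b)})$, and let $\mathcal E$ be the set of the eight
ordered pairs $(a,b)$ with $b\equiv a\pm1\bmod4$. Put
\[
\DD:=k\prod_{a<b}j_{ab}\prod_{(a,b)\in\mathcal E}(k+j_{ab})\ll H^{15}.
\]
If $\DD=0$, then two of the vertices have determinant $0$ or $\pm k$. There are
$\ll\sum_{g<H}X/g$ choices for these two vertices in $\BB$, and $O(H^2)$ for the
others. Such cycles therefore contribute $O(X^{1+\eps}H^2)$ to the trace.

If a cycle leaves $\BB$, then the slope of $u^{(1)}$ is within $2H/D^2$ of $M/2D$ or
of $2M/D$. This leaves $O(D)$ choices for $u^{(1)}$, and $O(DH^3)$ cycles. To prove
\eqref{trace}, it now suffices to show that the total weight of all cycles with
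$\DD\ne0$ is $O(X)$.

Write $u^{(1)}=s_1(x,y)$, where $s_1$ is the gcd of its coordinates. There is a
unique $(z,w)$ with $xw-yz=1$ and $0\le z<x$. We write
\[
u^{(a)}=s_a(x,y)+l_a(z,w),\qquad\text{so that}\qquad
l_1=0,\quad j_{ab}=s_al_b-s_bl_a .
\]
We have $s_1<H$ and $|l_a|\le|j_{1a}|\le4H$. Comparing first coordinates gives
$|s_a|\le|l_a|+2s_1$. Hence there are $O(H^7)$ possible \emph{shapes}
$(s_a,l_a)_{a\le4}$.

Fix a shape with $\DD\ne0$, and fix $x\le2D$. The remaining conditions are that
$x\mid1+yz$, that $z$ lies in a subinterval of $[0,x)$, and that
$xM/2D<y\le2xM/D$. Up to a factor in $[0,1]$ depending only on the shape, the weight
is
\[
\prod_{(a,b)\in\mathcal E}\beta(P_{ab}),\qquad P_{ab}:=u_1^{(a)}u_2^{(b)}+k .
\]
We expand the eight factors $\beta$ and apply Lemma~\ref{lem:weil} to each term,
taking for $Q\le R^8$ the least common multiple of the eight moduli. The sum of the
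weights over $(y,z)$ is then
\begin{equation}\label{perx}
\ll\frac{xM}D\,\MM+X^\eps R^{32}x^{1/2}\frac MD .
\end{equation}
Here $\MM$ is formed with the eight variables $P_{ab}$, and the distribution of
$(y,z,w)$ is independent for different primes by the Chinese remainder theorem. If
$p\nmid x$, then $(y,z)$ is uniform modulo $p$ and $w=(1+yz)/x$. If $p\mid x$, then
$z\not\equiv0$, and $w$ is uniform modulo $p$ conditionally on $(y,z)$ modulo $p$.
Indeed, replacing $y$ with $y+x$ replaces $w$ with $w+z$.

\emph{Step 3: local densities.} We check the hypotheses of Lemma~\ref{lem:indep},
with $\DD'=x$ and with $P_{12}$ as the distinguished variable. Let $p\nmid\DD$ and
work modulo $p$. Since $j_{1a}=s_1l_a$, we have $s_1\ne0$ and $l_a\ne0$ for $a\ne1$.
Put $\lambda_a:=u_1^{(a)}=s_ax+l_az$. If $\lambda_a=0$ then $P_{ab}=k$. If
$\lambda_b=0$ then $P_{ab}=P_{ba}+j_{ab}=k+j_{ab}$. Hence
\begin{equation}\label{nonzero}
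P_{ab}\ne0\quad\text{whenever}\quad\lambda_a\lambda_b=0 .
\end{equation}

Suppose that $p\mid x$. Then $\lambda_1=0$, so $P_{ab}$ never vanishes when
$1\in\{a,b\}$. For the other pairs, $P_{ab}$ is a linear function of $w$ with leading
coefficient $l_al_bz\ne0$. This gives (a).

Suppose that $p\nmid x$. Then
\[
xP_{ab}=\lambda_a\lambda_b\,y+l_b\lambda_a+kx .
\]
Here $\lambda_1$ is a nonzero constant, and each other $\lambda_a$ vanishes for
exactly one $z$. By \eqref{nonzero}, $P_{ab}$ has one zero $y$ for each $z$ with
$\lambda_a\lambda_b\ne0$, and none for the other values of $z$. So
$\PP(P_{ab}=0)=1/p+O(1/p^2)$.

It remains to count common zeros with $P_{12}$. There are none for $P_{21}$, since
$P_{12}-P_{21}=j_{12}$. Every other pair $(a,b)\in\mathcal E$ contains an index
$c\in\{3,4\}$. The expression
\[
\lambda_a\lambda_bP_{12}-\lambda_1\lambda_2P_{ab}
\]
is a polynomial in $z$ alone, of degree at most $2$. At the zero of $\lambda_c$ we
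have $P_{ab}\ne0$ by \eqref{nonzero}, and $\lambda_2\ne0$ because
$l_c\lambda_2-l_2\lambda_c=xj_{2c}$. The polynomial is therefore nonzero, and
$P_{12}$ and $P_{ab}$ have at most two common zeros. This proves (a) and (b).

Lemma~\ref{lem:indep} now gives $\MM\ll X^\eps H^{15}R^{-1/2}$. Summing \eqref{perx}
over $x\le2D$ and over the shapes, we obtain a total weight
\[
\ll X^\eps\big(XH^{22}R^{-1/2}+H^7R^{32}XD^{-1/2}\big)\ll X,
\]
since $H\le X^{10^{-5}}$, $R=X^{1/400}$ and $D\ge X^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corr}]
The case $f=\xi$ is contained in Lemma~\ref{lem:typeI}. For $f=\vartheta\xi$, we may
assume by linearity that $\xi$ is a Dirichlet character. We may also replace
$\vartheta$ with $\Lambda$, at a cost of $O(X^{1/2+\eps}H^2)$. Let the subscripts
$\le$ and $>$ denote truncation at $X^{1/5}$. On $(X,4X]$, Vaughan's
identity~\cite[Proposition 13.4]{IK} reads
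\[
\Lambda=\mu_\le*\log-\mu_\le*\Lambda_\le*1+\mu_>*(\Lambda_>*1).
\]
Writing $\log(n/d)=\log n-\log d$, we see that Lemma~\ref{lem:typeI} covers the first
two terms, up to logarithmic factors. After a dyadic decomposition,
Proposition~\ref{prop:typeII} covers the third, with $\xi$ absorbed into the
coefficients.
\end{proof}

\section{General races: proofs of Theorems~\ref{th:main}
and~\ref{th:local}}\label{sec:races}

\subsection{Correlation on a union of short intervals}

Let $\log X\le h\le X^{2\cdot10^{-7}}$. For an integer $x\in(X,\frac52X]$, we put
$x':=\lfloor x+hx/X\rfloor$ and
\[
S(x):=\sum_{x<n\le x'}(\vartheta(n)t(n)-\bar t\,),\qquad
P(x):=\sum_{x<n\le x'}\vartheta(n)t(n)^2 .
\]
Since the logarithm varies by $O(h/X)$ on $[x,x']$, we have
\begin{equation}\label{SDelta}
S(x)=(\Delta(x')-\Delta(x))\log x+O(1).
\end{equation}

\begin{proposition}\label{prop:U}
Let $U\subset(X,\frac52X]$ be a set of integers which is a union of at most
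$2X/h^{24}$ intervals. Then
\[
\sum_{x\in U}S(x)\Phi(x)=\beta_0\sum_{x\in U}P(x)+O(X^{1+\eps}h^{1/2}).
\]
\end{proposition}

\begin{proof}
Let $H=\lceil h^{12}\rceil$, and let $f$ and $k$ be as in Theorem~\ref{th:corr}. If
$U'\subset(X,3X]$ is a union of $O(X/H^2)$ intervals, then that theorem and the
Cauchy--Schwarz inequality give
\begin{equation}\label{onU}
\sum_{n\in U'}f(n)\beta(n+k)=\frac1H\sum_{x\in U'}\sum_{x<n\le x+H}f(n)\beta(n+k)
+O\Big(\frac{X^{1+\eps}}H\Big)\ll X^{1+\eps}h^{-3/2}.
\end{equation}
The sum that we wish to estimate is
\[
\sum_{1\le k,l\le3h}\ \sum_{\substack{x\in U\\hx/X\ge\max(k,l)}}
\big(\vartheta(x+k)t(x+k)-\bar t\,\big)\,t(x+l)\beta(x+l).
\]
We bound the terms containing $\bar t$ by \eqref{onU}, with $n=x+l-1$ and shift $1$.
We bound the terms containing $\vartheta$ with $k\ne l$ in the same way, with $n=x+k$
and shift $l-k$. Together they contribute $O(X^{1+\eps}h^{1/2})$. By \eqref{beta0},
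the terms containing $\vartheta$ with $k=l$ add up to $\beta_0\sum_{x\in U}P(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\mathcal Z$ be the set in the statement, and let $\delta X$ be its measure. Put
$\theta_0=200\theta_1$. For $0\le j\le J$, let $L_j$ be the power of $2$ in
$[X^{\theta_j/3},2X^{\theta_j/3})$. We cut $(\lfloor X\rfloor,\infty)$ into
consecutive blocks of length $L_j$, open on the left, and we let $U_j$ be the set of
integers in the blocks which meet $\mathcal Z$. The partitions are nested, so
$U_0\supset U_1\supset\dots\supset U_J$. With $u_j:=|U_j|/X$, we have
\[
2\ge u_0\ge u_1\ge\dots\ge u_J\ge\delta .
\]
Fix $1\le j\le J$, and write $h=h_j$, $U=U_{j-1}$ and $W=1+V(X,h)$. Since
$L_{j-1}\ge h^{24}$, Proposition~\ref{prop:U} applies to $U$. Note also that
$X^{\theta_J/3}\le L_j\le2h^{1/3}$.

Moving $x$ by at most $1$ changes the sums in the definition of $V(X,h)$ by
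$O(\log X)$. Hence, with $c:=\varphi(q)^{-1}\sum_{a\bmod q}t(a)^2>0$,
\begin{equation}\label{var}
\sum_{x\in U}S(x)^2+\sum_{x\in U}\Big(P(x)-\frac{chx}X\Big)^2\ll WXh\log X .
\end{equation}
In particular,
\begin{equation}\label{lower}
\sum_{x\in U}P(x)\ge c\,\delta Xh-O\big(X(Wh\log X)^{1/2}\big).
\end{equation}

We next bound $\sum_{x\in U}S(x)\Phi(x)$ from above. Let $B$ be the set of $x\in U$
such that $x\notin U_j$, or $x'\notin U_j$, or the variation of $\kappa$ on
$[x-4h,x+4h]$ exceeds $1$. The map $x\mapsto x'$ is injective, and $x'\in U$ unless
$x$ is within $3h$ of the end of its block. The condition on $\kappa$ holds for
$O_\kappa(hX^{9/10})$ integers $x$. For large $X$ we thus have
\[
|B|\ll(u_{j-1}-u_j+h^{-1})X .
\]

If $x\in U\setminus B$, then $x$ and $x'$ are each within $L_j$ of a point of
$\mathcal Z$, and the values of $\kappa$ at these two points differ by at most $1$.
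It follows that $\Delta(x')-\Delta(x)\ll L_j$, and so $S(x)\ll h^{1/3}\log X$ by
\eqref{SDelta}. By Lemma~\ref{lem:fourth}, these $x$ contribute
$O(Xh^{5/6}(\log X)^2)$. On $B$ we use H\"older's inequality, \eqref{var} and
Lemma~\ref{lem:fourth}:
\[
\sum_{x\in B}|S(x)\Phi(x)|\le\Big(\sum_{x\in U}S(x)^2\Big)^{1/2}
\Big(\sum_{x\in U}\Phi(x)^4\Big)^{1/4}|B|^{1/4}
\ll W^{1/2}\Big(\frac{|B|}X\Big)^{1/4}Xh\log X .
\]

We combine these bounds with \eqref{beta0}, \eqref{lower} and
Proposition~\ref{prop:U}, in which we take $\eps=\theta_J/4$. Dividing by $Xh\log X$,
we obtain for large $X$ that
\[
\delta\ll W^{1/2}\big((u_{j-1}-u_j)^{1/4}+h^{-1/8}\big),
\]
with an implied constant depending only on $q$ and $t$. Raising to the fourth power
and summing over $j$ gives
\[
\delta^4\sum_{j=1}^J\frac1{(1+V(X,h_j))^2}\ll u_0-u_J+JX^{-\theta_J/2}\ll1 ,
\]
as required.\qed

\subsection{Proof of Theorem~\ref{th:local}}

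Let $h=Y^{1/25}$, and let $N$ be the number of exceptional primes $p>X+h+1$. Cut the
integers exceeding $X$ into blocks of length $\lceil h^{24}\rceil$. Let $U$ be the
union of the blocks which meet $[p-h,p]$ for some such $p$. If $x\in U$, then $x$ and
$x'$ are within $Y$ of the same exceptional prime, so $S(x)\ll h^{1/4}\log X$ by
\eqref{SDelta}. Each exceptional prime is counted in $P(x)$ for at least $h-1$ values
of $x\in U$. By \eqref{beta0}, Proposition~\ref{prop:U} and Lemma~\ref{lem:fourth},
\[
Nh(\log X)^2\ll\beta_0\sum_{x\in U}P(x)\ll Xh^{3/4}(\log X)^{3/2}+X^{1+\eps}h^{1/2}.
\]
Hence $N\ll_\theta Xh^{-1/4}=XY^{-1/100}$.\qed

\section{Pair correlation: proofs of Theorem~\ref{th:pc} and
Corollary~\ref{cor:nf}}\label{sec:pc}

The link between $F$ and primes in short intervals is classical~\cite{HB1,GM}. We
include a proof of the one-sided form that we need. Put
$\widetilde F(X,U):=F(X,U)/(U\log X)$.

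\begin{lemma}\label{lem:VF}
Assume GRH. If $(\log X)^3\le h\le X^{1/4}$ and $T=X/h$, then
\[
V(X,h)\ll1+\widetilde F(X,T)
+\int_{1/\log X}^{\log X}\widetilde F(X,Tv)\frac{v^{1/2}\,dv}{1+v^2}.
\]
\end{lemma}

\begin{proof}
Let $Z_\chi(x,U)=\sum_{0<\gamma\le U}x^{i\gamma}$ and $N(U)=F(X,U)^{1/2}$. The
identity
\[
F(X,U)=\sum_\chi\int_\R e^{-2|v|}|Z_\chi(Xe^v,U)|^2\,dv
\]
shows that $x^{1/2}Z_\chi(x,U)$ has norm $O(XN(U))$ in $L^2([X,4X])$. The standard
bound for the number of zeros in a unit interval gives $N(U)^2\ll(U+1)(\log X)^2$ for
$U\le X^2$.

We expand in characters and apply the explicit formula truncated at height $X^2$. Up
to an error $O((\log X)^2)$, the expression squared in the definition of $V(X,h)$ is
a linear combination, with bounded coefficients, of the sums
\[
\sum_{0<\gamma\le X^2}\frac{(x+x/T)^\rho-x^\rho}\rho\qquad(\rho=\tfrac12+i\gamma)
\]
and of their complex conjugates. For $\gamma\le T$ the summand is $x^\rho c(\gamma)$,
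where $c(u)=\int_1^{1+1/T}v^{-1/2+iu}dv$ satisfies $|c|\le1/T$ and $|c'|\le1/T^2$.
For $\gamma>T$ we treat the two terms of the numerator separately. Partial summation
and Minkowski's inequality give
\[
V(X,h)^{1/2}\ll1+\Big(\frac T{\log X}\Big)^{1/2}
\Big(\frac{N(T)}T+\int_0^{X^2}\frac{N(U)}{T^2+U^2}\,dU\Big).
\]
Put $U=Tv$. By the bound on $N(U)$ above, the values $v\notin[1/\log X,\log X]$
contribute $O(1)$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:pc} and~\ref{th:show}]
We may assume that $\eta$ is small. Let $\theta_j=200^{-j-3}$, and let $J$ be the
largest integer with $\theta_J\ge6\eta$, so that $J\asymp\log1/\eta$. Let $\delta(X)$
be the proportion of $x\in(X,2X]$ such that $|\Delta(x)-\kappa(x)|\le x^\eta$. Put
\[
W(X):=\frac1J\sum_{J/2<j\le J}\frac1{\theta_j}\int_{\theta_j}^{2\theta_j}
\big(1+V(X,X^\theta)\big)\,d\theta .
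\]
We apply Theorem~\ref{th:main}, choosing each $h_j$ so that $V(X,h_j)$ does not
exceed its average over $\theta\in[\theta_j,2\theta_j]$. By convexity of
$w\mapsto w^{-2}$, we have for large $X$ that
\begin{equation}\label{deltaW}
\delta(X)\ll J^{-1/4}W(X)^{1/2}\ll J^{-1/4}W(X).
\end{equation}

Under PC$^+$, Lemma~\ref{lem:VF} gives $W(X)\ll1$ for large $X$. The bound on the
natural density follows by summing over dyadic intervals.

Now assume PC. Let $Y$ be large, let $J/2<j\le J$, and let $1/(2Y)\le v\le2Y$. For
$y\in[Y,2Y]$ and $\theta\in[\theta_j,2\theta_j]$, put
\[
\tau=(1-\theta)y+\log v,\qquad\alpha=y/\tau .
\]
This change of variables is injective, and $d\theta\,dy=\alpha^{-1}d\alpha\,d\tau$.
For large $Y$ its image lies in the region $\tau\in[Y/2,2Y]$,
$\alpha\in[1,1+3\theta_j]$. By PC,
\[
\int_Y^{2Y}\int_{\theta_j}^{2\theta_j}\widetilde F(e^y,ve^{(1-\theta)y})\,d\theta\,dy
\le\int_{Y/2}^{2Y}\int_1^{1+3\theta_j}\frac{F(e^{\alpha\tau},e^\tau)}{\tau e^\tau}
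\,d\alpha\,d\tau\ll\theta_jY .
\]
Lemma~\ref{lem:VF} therefore gives $\int_Y^{2Y}W(e^y)\,dy\ll Y$, and by
\eqref{deltaW} we have $\int_Y^{2Y}\delta(e^y)\,dy\ll J^{-1/4}Y$ for large $Y$. By
Fubini's theorem, the logarithmic measure of our set up to $e^Y$ is
$\int_1^Y\delta(e^y)\,dy+O(1)$. Summing over dyadic values of $Y$ proves
Theorem~\ref{th:pc}.

Theorem~\ref{th:show} is the case $t=1_a-1_b$, $\kappa=0$. The statement on ties
follows on letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nf}]
We use Artin induction, in the form $\psi(x;L/K,f)=\psi(x;L/\Q,f^+)$ given by
Fiorilli and Jouve~\cite[\S3.2]{FJ} for the Chebyshev functions weighted by class
functions. Comparing the jumps of the two sides at a prime $p$ unramified in $L$, we
get
\[
\sum_{\mathcal N\mathfrak p=p}f({\rm Frob}_{\mathfrak p})=f^+({\rm Frob}_p)=t(p).
\]
Here $t$ is a nonzero function of period $q$, and
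$\bar t=\langle f^+,1\rangle_{G^+}=\langle f,1\rangle_G$. The other prime ideals of
norm at most $x$ number $O_L(\sqrt x)$. The equation in the statement thus takes the
form $\Delta(x)=\kappa(x)$, where $\kappa$ has variation $O_{L,f}(\sqrt x)$ on
$[2,x]$. We apply Theorem~\ref{th:pc} and let $\eta\to0$.
\end{proof}

\end{document}
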